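# Multiple-scale analysis with Lagrangian memory and the range of validity of pre-asymptotic scalar transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport of a passive scalar by a large-scale flow and a small-scale periodic fluctuation is studied at finite scale separation and arbitrary Péclet number. The scalar is proved to remain close, at all times, to the solution of a Fokker–Planck equation whose eddy-diffusivity depends on the history of the large-scale velocity along trajectories. For slowly varying data the error is at most the ratio of a mixing length to the Batchelor length, times a constant that depends only on the dimension. The bound is sharp, already for steady flows. The pre-asymptotic equation of Mazzino, Musacchio and Vulpiani follows under an additional condition, without which it can be wrong by an unbounded factor. Finally, the procedure is iterated over widely separated scales, with an error independent of their number.

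## I. Introduction

Effective equations for slow degrees of freedom are basic tools in statistical physics and in climate modeling [1]. They are usually derived by sending a ratio of scales to zero with everything else fixed. They are then applied where other parameters, such as the Péclet number, are very large. One therefore needs to know which combination of parameters controls the error, and for how long.

We address this question for a scalar in an incompressible flow,

$$\partial_t\theta+(U+u)\cdot\nabla\theta=D_0\Delta\theta,\qquad x\in\mathbb R^d. \tag{1}$$

Here $U$ varies on a large scale $L$, while $u$ has zero mean and period $2\pi\ell$ in each coordinate. Mazzino [2] and Mazzino, Musacchio and Vulpiani (MMV) [3] obtained, by a formal expansion in $\ell/L$, the pre-asymptotic equation

$$\partial_t\theta_L+U\cdot\nabla\theta_L=\nabla\cdot(D\nabla\theta_L). \tag{2}$$

Their tensor, which we call $D^{fr}$, comes from a cell problem in which $U$ is frozen at its local value. MMV gave an explicit approximation to it for weak $u$, tested it numerically, and proposed a heuristic iteration over many scales. Weak large-scale flows were treated in [4]; see [5] for a review of mean-flow effects.

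The rigorous results known to us keep the Péclet number fixed or restrict the flow. Holding, Hutridurga and Rauch [6] reach diffusive times, but require the flow map of $U$ to have a Jacobian matrix bounded for all times. This excludes shears and chaotic flows. Bakhtin and Kifer [7] justify diffusion approximations over finitely many large-scale turnover times. The time-uniform theory of Xie and Zhang [8] needs a centered fast drift, and so excludes a strong $U$. The rates for locally periodic parabolic equations in [9] concern bounded times and no large drift. In the many-scale constructions of [10, 11] the small eddies are carried by the large ones, which removes the sweeping.

We shall construct a positive definite tensor $D(x,t)$ from the cell problem solved *along the trajectories* of $U$. For the solutions of (1) and (2) with the same datum $\theta_0$, we prove

$$\sup_{t\ge0}\|\theta(t)-\theta_L(t)\|\le C\big(\delta\,\|\theta_0\|+\lambda\,\|\nabla\theta_0\|\big),\qquad \delta=\frac{\lambda}{\ell_B}, \tag{3}$$

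where

$$\lambda\le \ell+C\,\frac{\|u\|_\infty\ell^2}{D_0},\qquad \ell_B=\sqrt{\frac{D_0}{\|\nabla U\|_\infty}}. \tag{4}$$

Throughout, $\|\cdot\|$ is the $L^2$ norm and $C$ depends only on $d$ unless otherwise stated. The large-scale flow need only be Lipschitz. Its amplitude and the time dependence of both flows are arbitrary.

Section II proves (3) and deduces an error bound for the asymptotic diffusivity. Section III gives conditions under which $D$ reduces to the expressions of MMV. Section IV shows that (3) is optimal and that the memory cannot in general be dropped. Section V treats many scales, and Sec. VI contains the conclusions.

## II. Multiple-scale analysis

Write $u_i=\nabla_j\psi_{ij}$ with the antisymmetric stream matrix $\psi_{ij}=\Delta^{-1}(\nabla_ju_i-\nabla_iu_j)$. The kernel of $\nabla\Delta^{-1}$ is integrable on the cell, so $\|\psi\|_\infty\le C\ell\|u\|_\infty$. With $A=D_0I+\psi$, Eq. (1) is a special case of

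$$\partial_t\theta+U\cdot\nabla\theta=\nabla\cdot\big[A(x,x,t)\nabla\theta\big]. \tag{5}$$

We treat this wider class, which allows modulated fluctuations and is needed in Sec. V. The matrix $A(x,y,t)$ is $2\pi\ell$-periodic in $y$, and $U$ is locally bounded and incompressible. Both are measurable and defined for all real $t$. We assume

$$\xi\cdot A\xi\ge D_0|\xi|^2,\quad |A|\le PD_0,\quad |\nabla U|\le S,\quad |\nabla_xA|^2\le D_0S, \tag{6}$$

and set $\lambda=P\ell$, $\ell_B=\sqrt{D_0/S}$. Note that $P\ge1$.

### A. Pre-asymptotic dynamics: a heuristic picture

A particle forgets its position in the cell after a time $\ell^2/D_0$. In that time $u$ can displace it by about $\lambda$. Meanwhile the large-scale strain produces filaments as thin as the Batchelor length $\ell_B$. A flux–gradient law can therefore be expected if $\lambda\ll\ell_B$.

Nothing in this picture requires $U$ to stay constant during the relaxation time, so the coefficient should depend on its recent history. Moreover, errors arise only where there are gradients, and the total dissipation is bounded by the initial variance. This suggests that errors do not accumulate. The next two subsections give the proof.

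### B. The eddy-diffusivity along large-scale trajectories

We use units $\ell=D_0=1$. The symbols $\nabla$ and $\partial$ denote gradients in $x$ and $y$, $\langle\cdot\rangle$ is the average over $y$, and $d_t=\partial_t+U\cdot\nabla$. The Poincaré inequality reads $\langle p^2\rangle\le\langle|\partial p|^2\rangle$ when $\langle p\rangle=0$.

Let $X(\cdot)$ be the trajectory of $U$ with $X(t)=x$. Define

$$\overline f(x,t)=\int_0^\infty\omega(s)\,f(X(t-s),t-s)\,ds,\qquad [f]^2=\overline{\langle|f|^2\rangle}. \tag{7}$$

The weight $\omega$ is any probability density for which $e^s\omega(s)$ is Lipschitz, nondecreasing and at most 2. The simplest choice is $\omega=e^{-s}$. Such pathline averages are used in subgrid modeling [12], and memory in eddy transport is an old idea [13, 14].

For a vector $\xi$, let $\chi_\xi(x,y,t)$ solve

$$\mathcal L\chi_\xi=\partial\cdot(A\xi),\qquad \mathcal L=d_t+U\cdot\partial-\partial\cdot A\partial,\qquad\langle\chi_\xi\rangle=0. \tag{8}$$

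On each trajectory this is a parabolic equation on the cell. Its homogeneous solutions of zero mean decay at least as $e^{-t}$, so there is exactly one solution bounded in $L^2$ for all times. The energy inequality $d_t\langle\chi_\xi^2\rangle+\langle|\partial\chi_\xi|^2\rangle\le P^2|\xi|^2$ gives

$$\int_{t-1}^t\langle|\partial\chi_\xi|^2\rangle\,dt'\le2P^2|\xi|^2 \tag{9}$$

along the trajectory. The eddy-diffusivity is defined by

$$D\xi=\overline{\langle A(\xi+\partial\chi_\xi)\rangle}. \tag{10}$$

For Eq. (1) this is $D_{ij}=D_0\delta_{ij}-\overline{\langle u_i\chi_j\rangle}$. It is unchanged if $u$ is shifted relative to $U$. We write $|\xi|_D^2=\xi\cdot D\xi$.

**Lemma 1.**

(a) $|\xi|_D^2\ge|\xi|^2+\frac12[\partial\chi_\xi]^2$.

(b) Let $e$ have zero mean, be bounded in $L^2$ in the past, and solve $\mathcal Le=\partial\cdot f$ along a trajectory. Then $[\partial e]\le2[f]$ and $|\xi\cdot\overline{\langle A\partial e\rangle}|\le5|\xi|_D[f]$.

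(c) $|\xi\cdot D\eta|\le6P|\xi|_D|\eta|$. In particular $|\xi|_D\le6P|\xi|$ and $|D|\le36P^2$.

*Proof.* For a constant vector $\xi$ and a function $p$ of zero mean, consider the quadratic form

$$\mathcal E(\xi,p)=\overline{\langle(\xi+\partial p)\cdot A(\xi+\partial p)\rangle}+\tfrac12\overline{d_t\langle p^2\rangle}.$$

Since $\omega'\ge-\omega$, integration by parts gives $\overline{d_tg}\ge-\overline g$ for bounded $g\ge0$. The Poincaré inequality then yields $\mathcal E(\xi,p)\ge|\xi|^2+\frac12[\partial p]^2$. Testing (8) with $\chi_\xi$ shows that $\mathcal E(\xi,\chi_\xi)=\xi\cdot D\xi$. This proves (a).

Testing the equation for $e$ with $e$ gives $\mathcal E(0,e)=-\overline{\langle f\cdot\partial e\rangle}$. Hence $\mathcal E(0,e)\le2[f]^2$ and $[\partial e]\le2[f]$. Now test that equation with $\chi_\xi$, test (8) with $e$, and add. If $\mathcal E(\cdot\,;\cdot)$ is the symmetric bilinear form of $\mathcal E$, the result is

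$$\xi\cdot\overline{\langle A\partial e\rangle}=2\,\mathcal E(\xi,\chi_\xi;\,0,e)+\overline{\langle f\cdot\partial\chi_\xi\rangle}. \tag{11}$$

By the Cauchy–Schwarz inequality and (a), the right side is at most $3\sqrt2\,|\xi|_D[f]$ in modulus. This proves (b). Taking $e=\chi_\eta$ and $f=A\eta$ gives (c). ∎

The tensor depends only on the history of $V=U(X(\cdot),\cdot)$ and of $A$ along the trajectory. Let $(V',A')$ be a second history. Then $e=\chi'_\eta-\chi_\eta$ satisfies the equation in (b) with $f=(V-V')\chi'_\eta+(A'-A)(\eta+\partial\chi'_\eta)$. Therefore

$$|\xi\cdot(D'-D)\eta|\le6|\xi|_D\Big(\big[(V-V')\chi'_\eta\big]+\big[(A'-A)(\eta+\partial\chi'_\eta)\big]\Big). \tag{12}$$

### C. Rigorous analysis of the pre-asymptotic transport

**Theorem 1.** Assume (6). Let $\theta$ solve (5) and let $\theta_L$ solve (2) with the tensor (10), both with datum $\theta_0\in H^1(\mathbb R^d)$. Then (3) holds.

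The proof extracts a two-scale field from the exact solution, so no regularity of $\theta_L$ is needed. It uses a smoothed Bloch transform, in the spirit of [15], and commutator estimates of the type of [16, 17]. Second derivatives are controlled by the dissipation, an idea also used in [10].

Solutions are understood in the energy sense. The energy identities below are the standard ones in the Lagrangian coordinates of $U$, which preserve volume and are bi-Lipschitz on bounded time intervals. Norms of functions of $(x,y)$ include the cell average, and $\|f\|_*^2=\int_0^\infty\|f\|^2dt$. In particular $\|\nabla\theta\|_*\le\|\theta_0\|$.

Both evolutions are contractions in $L^2$. We may therefore assume $\delta=P\sqrt S\le1/2$, since otherwise (3) is trivial. Then $S\le1/4$ and $PS\le\sqrt S$. We may also remove from $\theta_0$ all wave-numbers $|q|>1/(8P)$, which changes each solution by at most $8P\|\nabla\theta_0\|$. Put

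$$M=\sqrt S\,\|\theta_0\|+\|\nabla\theta_0\|.$$

We must show that $\|\theta-\theta_L\|\le CPM$.

**Step 1: the two-scale field.** Fix an even Schwartz function $\rho$ with $0\le\hat\rho\le1$, $\hat\rho=1$ for $|q|\le1/8$, and $\hat\rho=0$ for $|q|\ge1/4$. Let $\rho_P=P^{-d}\rho(\cdot/P)$ and

$$(\mathcal Tf)(x,y)=(2\pi)^d\sum_{x'\in y+2\pi\mathbb Z^d}\rho_P(x-x')f(x'). \tag{13}$$

The $k$-th Fourier coefficient in $y$ is $\rho_P*(e^{-ik\cdot x}f)$, so $\|\mathcal Tf\|\le\|f\|$. Also $\mathcal T\nabla f=\tilde\nabla\mathcal Tf$, where $\tilde\nabla=\nabla+\partial$.

The field $\Theta=\mathcal T\theta$ contains only slow wave-numbers $|q|\le1/(4P)$. For these, $|q|\le|q+k|$ and $|k|\le2|q+k|$ for every $k\in\mathbb Z^d$. Any $g$ with this spectrum thus obeys

$$\|\nabla g\|\le\|\tilde\nabla g\|,\qquad\|\partial g\|\le2\|\tilde\nabla g\|. \tag{14}$$

Applying $\mathcal T$ to (5) gives the exact equation

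$$\partial_t\Theta+U\cdot\tilde\nabla\Theta=\tilde\nabla\cdot(A\tilde\nabla\Theta+R)+H. \tag{15}$$

Here $R$ and $H$ are given by (13) applied to $\nabla\theta$, with the kernel multiplied by $A(x',x',t)-A(x,x',t)$ and by $U(x,t)-U(x',t)$, respectively. The Schur test and (6) give

$$\|R\|+P\|\nabla R\|\le CP\sqrt S\,\|\nabla\theta\|,\qquad\|H\|+P\|\nabla H\|\le CPS\,\|\nabla\theta\|. \tag{16}$$

**Step 2: slow derivatives.** The function $\Theta_l=\nabla_l\Theta$ solves (15) with $R$ replaced by $\nabla_lR+(\nabla_lA)\tilde\nabla\Theta$ and $H$ by $\nabla_lH-(\nabla_lU)\cdot\tilde\nabla\Theta$. By (14), $\|\Theta_l\|\le\|\tilde\nabla\Theta\|\le\|\nabla\theta\|$. Hence

$$\tfrac12\tfrac{d}{dt}\|\Theta_l\|^2+\|\tilde\nabla\Theta_l\|^2\le C\sqrt S\,\|\nabla\theta\|\,\|\tilde\nabla\Theta_l\|+CS\|\nabla\theta\|^2.$$

Young's inequality and integration in time give

$$\sup_t\|\nabla\Theta\|+\|\tilde\nabla\nabla\Theta\|_*\le CM. \tag{17}$$

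This bound contains no factor of $P$ and no growth in time.

**Step 3: mean and fluctuation.** Set

$$m=\langle\Theta\rangle,\quad w=\Theta-m,\quad a=\nabla m,\quad F=\langle A\tilde\nabla\Theta+R\rangle=\rho_P*(A\nabla\theta).$$

Initially $m=\theta_0$ and $w=0$. Averaging (15) and using (16) and (17), we find

$$d_tm=\nabla\cdot F+\langle H\rangle,\qquad\|F\|_*\le P\|\theta_0\|,\qquad\|\nabla F\|_*\le CPM. \tag{18}$$

The spectrum of $F$ lies in $|q|\le1/(4P)$, so $\|\nabla^2F\|_*\le CM$. Differentiating (18) in $x$ then gives

$$\sup_t\|a\|+\|d_ta\|_*\le CM. \tag{19}$$

The fluctuation satisfies

$$\mathcal Lw=\partial\cdot(Aa+A\nabla w+R)+(g-\langle g\rangle),\qquad g=\nabla\cdot(A\tilde\nabla\Theta+R)+H.$$

A function of zero mean is the $y$-divergence of a field of no larger norm. Also $\|\nabla w\|_*\le\|\partial\nabla\Theta\|_*\le CM$. Therefore

$$\mathcal Lw=\partial\cdot(Aa+f),\qquad\|f\|_*+\|A\nabla w+R\|_*\le CPM. \tag{20}$$

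The energy inequality $\frac d{dt}\|w\|^2+\|w\|^2\le2P^2\|a\|^2+2\|f\|^2$ now yields

$$\sup_t\|w\|\le CPM. \tag{21}$$

**Step 4: the flux–gradient law.** Extend $w,a,f,R,F$ by zero to negative times. Fix $(x,t)$ and put $a_0=a(x,t)$. Along the trajectory through $(x,t)$, the function $e=w-\chi_{a_0}$ solves $\mathcal Le=\partial\cdot(f+A(a-a_0))$. Moreover,

$$\overline F-Da_0=\overline{\langle A\partial e\rangle}+\overline{\langle A(a-a_0)\rangle}+\overline{\langle A\nabla w+R\rangle}.$$

By Lemma 1(b), for almost every $(x,t)$ and every $\xi$,

$$|\xi\cdot(\overline F-Da)|\le|\xi|_D\,r,\qquad r=5[f]+6P[a-a_0]+[A\nabla w+R]. \tag{22}$$

Because the flow preserves volume, $\|[f]\|_*\le\|f\|_*$, and likewise for the last term. For the middle term, treating $t>s$ and $t<s$ separately gives

$$\|a(X(t-s),t-s)-a(x,t)\|_*\le s\,\|d_ta\|_*+\sqrt s\,\sup_t\|a\|.$$

Since $\omega\le2e^{-s}$, Eqs. (19) and (20) imply $\|r\|_*\le CPM$.

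**Step 5: replacing $F$ by $\overline F$.** Define $G$ as $\overline F$ in (7), with $\omega(s)$ replaced by $\int_s^\infty\omega\le2e^{-s}$. Then $d_tG=F-\overline F$ and $G(0)=0$. The map $x\mapsto X(t-s)$ has Lipschitz constant at most $e^{s/4}$, so (18) gives

$$\|G\|_*\le CP\|\theta_0\|,\qquad\sup_t\|\nabla G\|+\|\nabla G\|_*\le CPM.$$

Let $\Pi$ be convolution with $\rho_{P/2}$, so that $\Pi F=F$. The function $\varphi=\nabla\cdot\Pi G$ has spectrum in $|q|\le1/(2P)$. Hence

$$\sup_t\|\varphi\|\le CPM,\qquad\|\nabla\varphi\|_*\le CM. \tag{23}$$

The commutator $K=d_t\Pi-\Pi d_t$ has kernel $\nabla\rho_{P/2}(x-x')\cdot(U(x)-U(x'))$, so its norm on $L^2$ is at most $CS$. We have the identity

$$F=\overline F+d_t\Pi G-(1-\Pi)\overline F-KG.$$

To bound the third term, let $g$ solve $d_tg=0$ with $g=F$ at time $t-s$. Then $(1-\Pi)g$ vanishes at that time and $d_t(1-\Pi)g=-Kg$. Thus $\|(1-\Pi)g(t)\|\le CSs\|F(t-s)\|$. Averaging over $s$ gives $\|(1-\Pi)\overline F\|_*\le CS\|F\|_*$.

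By incompressibility, $\nabla\cdot d_t\Pi G=d_t\varphi+\nabla\cdot\big((\Pi G\cdot\nabla)U\big)$. Equation (18) therefore becomes

$$d_t(m-\varphi)=\nabla\cdot(\overline F+E_1)+\langle H\rangle,\qquad\|E_1\|_*\le CPS\|\theta_0\|\le CM. \tag{24}$$

**Step 6: $\langle H\rangle$ is a small divergence.** For a test function $h$,

$$\int h\langle H\rangle=\iint\rho_P(x-x')\big(h(x)-h(x')\big)\big(U(x)-U(x')\big)\cdot\nabla\theta(x')\,dx\,dx'+\int h\,(\rho_P*U-U)\cdot\nabla\theta.$$

The first term is at most $CP^2S\|\nabla h\|\|\nabla\theta\|$.

For the second, let $\kappa$ have Fourier transform $(1-\hat\rho(Pq))/|q|^2$. It is locally integrable and rapidly decaying, and $\|\kappa\|_{L^1}=CP^2$ by scaling. Then $(\rho_P*U-U)_i=\nabla_jB_{ij}$, where $B_{ij}=\kappa*(\nabla_jU_i-\nabla_iU_j)$ is antisymmetric and bounded by $CP^2S$. The second term equals $-\int B_{ij}\nabla_jh\,\nabla_i\theta$ and obeys the same bound as the first. Consequently

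$$\langle H\rangle=\nabla\cdot E_2,\qquad\|E_2\|_*\le CP^2S\|\theta_0\|\le CPM.$$

**Step 7: conclusion.** The difference $z=m-\varphi-\theta_L$ vanishes initially and solves

$$d_tz=\nabla\cdot\big(D\nabla z+(\overline F-Da)+D\nabla\varphi+E_1+E_2\big).$$

By (22) and Lemma 1(a, c),

$$\tfrac12\tfrac d{dt}\|z\|^2+\int|\nabla z|_D^2\le\int|\nabla z|_D\big(r+6P|\nabla\varphi|+|E_1|+|E_2|\big).$$

Hence $\sup_t\|z\|\le CPM$.

It remains to compare $m$ with $\theta$. Put

$$\theta^\flat(x)=\Theta(x,x)=(2\pi)^d\sum_{n\in2\pi\mathbb Z^d}\rho_P(n)\theta(x-n),\qquad\theta^\sharp=\theta-\theta^\flat.$$

The different harmonics of $w(x,x)$ have disjoint spectra, so $\|\theta^\flat-m\|=\|w\|$. By Poisson summation, $\theta^\sharp$ has no wave-numbers below $1/(8P)$. Thus $\theta^\sharp(0)=0$ and $\|\theta^\sharp\|\le8P\|\nabla\theta^\sharp\|$.

The function $\theta^\sharp$ solves (5) with source $-\nabla\cdot\big(R(x,x)\big)-H(x,x)$. Since $\sum_n|n||\rho_P(n)|\le CP$, these diagonal values obey the bounds for $\|R\|$ and $\|H\|$ in (16). Therefore

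$$\tfrac12\tfrac d{dt}\|\theta^\sharp\|^2+\|\nabla\theta^\sharp\|^2\le C(P\sqrt S+P^2S)\,\|\nabla\theta\|\,\|\nabla\theta^\sharp\|,$$

and $\sup_t\|\theta^\sharp\|\le CPM$. All four terms in

$$\theta-\theta_L=\theta^\sharp+(\theta^\flat-m)+\varphi+z$$

are now bounded by $CPM$. ∎

### D. Rigorous analysis of the asymptotic transport

Suppose that $U$ and $A$ have a common period in $t$, and a common period in $x$ that is a multiple of $2\pi\ell$. Let $U$ have zero spatial mean. On scales much larger than $L$, Eqs. (5) and (2) are diffusive, with tensors $D^{ex}$ and $D^{\mathcal L}$. MMV compared the corresponding one-step and two-step values numerically.

**Corollary.** There is $c(d)>0$ such that, for $\delta\le c$ and all $\xi\ne0$,

$$\left|\frac{\xi\cdot D^{ex}\xi}{\xi\cdot D^{\mathcal L}\xi}-1\right|\le C\delta. \tag{25}$$

*Proof.* Writing $U$ through its stream matrix puts both equations in divergence form, with bounded, elliptic, space-time periodic coefficients. Take $\theta_0=f(\eta x)$. By classical homogenization [18], as $\eta\to0$ the solutions evaluated at $(x/\eta,t/\eta^2)$ converge weakly in $L^2$, on bounded time intervals, to solutions of the two constant-coefficient diffusion equations with datum $f$.

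The bound (3) passes to the limit, and its last term vanishes. Since $f$ is arbitrary,

$$|e^{-q\cdot D^{ex}q}-e^{-q\cdot D^{\mathcal L}q}|\le C\delta\quad\text{for all }q.$$

Choose $q$ parallel to $\xi$ with $q\cdot D^{\mathcal L}q=1$. ∎

The bound holds for every relative shift of the two flows.

## III. Approximate expressions for the eddy-diffusivity

### A. A sufficient condition for neglecting the memory

Let $A$ be steady, or periodic in time with period $T\le1$. Longer periods are covered by taking a larger cell. Choose $\omega(s)=e^{-s}(e^{\min(s,T)}-1)/T$, the convolution of $e^{-s}$ with the uniform density on $[0,T]$. With this weight the average of a $T$-periodic function is its mean.

Thus $D^{fr}(x,t)$ is exactly the tensor (10) for the history in which $U$ and the slow argument of $A$ are held fixed. In physical units, define

$$\alpha=\frac{\ell^3\|d_tU\|_\infty+\ell^2\|U\cdot\nabla_xA\|_\infty}{D_0^2}. \tag{26}$$

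The second term is absent for Eq. (1).

**Proposition 1.** With $D^{fr}$ in place of $D$, Eqs. (3) and (25) hold with $\delta$ replaced by $\delta+\alpha$.

*Proof.* At lag $s$ the true and frozen histories differ by at most $\alpha s$. The frozen corrector is $T$-periodic, and $s^2\omega\le Ce^{-s/2}$. So (12) and Lemma 1(a) give

$$|\xi\cdot(D^{fr}-D)\eta|\le C\alpha\,|\xi|_D\,|\eta|_{D^{fr}}.$$

The difference $z=\theta_L-\theta^{fr}$ solves $d_tz=\nabla\cdot(D\nabla z+(D-D^{fr})\nabla\theta^{fr})$. Hence

$$\|z(t)\|^2\le C\alpha^2\int_0^\infty\!\!\int|\nabla\theta^{fr}|^2_{D^{fr}}\le C\alpha^2\|\theta_0\|^2.$$

The proof of (25) is unchanged. ∎

This justifies the equation of MMV for all times, including for chaotic $U$. If $U$ varies on the length $L$ and the time $L/U$, and $Pe=U\ell/D_0$, the two parameters scale as

$$\delta\sim\Big(1+\frac uU\,Pe\Big)\sqrt{\frac\ell L\,Pe},\qquad\alpha\sim\frac\ell L\,Pe^2.$$

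### B. The case of a weak small-scale flow

Take $A=I+\psi(y,t)$, and let $\mathcal L_0$ be the operator $\mathcal L$ with $A=I$. Replace $\chi_\xi$ by the solution of $\mathcal L_0\chi^0_\xi=\partial\cdot(\psi\xi)=-u\cdot\xi$. In physical units this gives

$$D^{(2)}_{ij}=D_0\delta_{ij}+\overline{\Gamma_{ij}},\qquad\Gamma_{ij}=\sum_{k}\int_0^\infty\hat u_i(-k,t)\,\hat u_j(k,t-s)\,e^{-D_0k^2s-ik\cdot(X(t)-X(t-s))}\,ds. \tag{27}$$

The Doppler-shifted formula of MMV is recovered when $X(t)-X(t-s)$ is replaced by $sU(x,t)$ and the fast time is averaged out.

**Proposition 2.** Let $p=\|\psi\|_\infty/D_0\le1/4$ and $N(\xi)^2=\xi\cdot(D^{(2)}-D_0I)\xi$. Then, for every $U$,

$$|\xi\cdot(D-D^{(2)})\eta|\le12\,p\,N(\xi)N(\eta).$$

*Proof.* The function $e=\chi_\eta-\chi^0_\eta$ solves $\mathcal L_0e=\partial\cdot f$ with $f=\psi\,\partial\chi_\eta$. Lemma 1(b) gives $[\partial e]\le2p[\partial\chi_\eta]$, so $[f]\le2p[\partial\chi^0_\eta]$.

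Let $\mathcal E_0$ be the form $\mathcal E$ for $A=I$. Then $N(\xi)^2=\mathcal E_0(0,\chi^0_\xi)\ge\frac12[\partial\chi^0_\xi]^2$. Testing as for (11),

$$\xi\cdot(D-D^{(2)})\eta=\xi\cdot\overline{\langle\psi\,\partial e\rangle}=2\mathcal E_0(0,\chi^0_\xi;0,e)+\overline{\langle f\cdot\partial\chi^0_\xi\rangle}.$$

This is at most $3\sqrt2\,N(\xi)[f]\le12\,pN(\xi)N(\eta)$ in modulus. ∎

## IV. Exactly solvable cases

We take the steady shear $u=\pm b\cos x_1\,e_2$, in units $\ell=D_0=1$. Here $P=\sqrt{1+b^2}$. Since $u\cdot\partial\chi^0=0$, formula (27) is exact at every amplitude.

### A. Optimality of the error bound

**Theorem 2.** Let $d=3$, $b\ge1$, $0<\sigma\le1/4$ and $\eta>0$. There are a steady incompressible $U$ with $|\nabla U|\le2\sigma$, a nonzero datum with $\|\nabla\theta_0\|\le\eta\|\theta_0\|$, and a time at which the solutions for the two signs of $u$ satisfy

$$\|\theta^+-\theta^-\|\ge\tfrac15\beta\,\|\theta_0\|,\qquad\beta=\min(1,b\sqrt\sigma).$$

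The two small-scale flows differ by a shift of half a period, and $\beta$ is comparable to $\min(1,\delta)$. Hence *any* model that ignores the phase of $u$, local or not, has an error of this order for one of them.

*Proof.* Take $U=(V(x_3),-\sigma x_2,\sigma x_3)$. Here $V=V_0$ for $x_3\le Z-V_0/\sigma$, $V=0$ for $x_3\ge Z$, and $V$ is linear in between. Let $q(t)=q_0e^{\sigma t}$ with $q_0<\eta$ small. Define $t_*>0$ by $q(t_*+1)=\beta/b$.

Pass to the frame of the point $(0,0,Ze^{\sigma(t-t_*)})$. The last two components of $U$ keep their form. As $Z\to\infty$, the first converges boundedly to $V_\infty(t)$, which equals $V_0$ before $t_*$ and zero afterwards. The solutions converge in $L^2$, because they differ from the limiting solution $\theta_\infty$ by at most $\int\|(V-V_\infty)\nabla_1\theta_\infty\|\,dt$.

The limit problem has the solutions $B^\pm(x_1,t)\exp\big(iq(t)x_2-\int_0^tq^2\big)$, where

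$$\partial_tB^\pm+V_\infty\partial_1B^\pm-\partial_1^2B^\pm=\mp ibq\cos x_1\,B^\pm,\qquad B^\pm(0)=1.$$

On $[0,t_*]$, the function $1\mp i(bq/V_0)\sin x_1$ satisfies this problem up to $O(1/V_0)$. Hence $B^\pm(t_*)\to1$ in mean square as $V_0\to\infty$.

Starting from the value 1 at $t_*$, iterate Duhamel's formula up to $t_*+1$. The $n$-th term has root mean square at most $\beta^n/n!$, and the even terms cancel in $B^+-B^-$. The term $n=1$ has root mean square at least $e^{-1/4}(1-e^{-1})\beta/\sqrt2>0.348\,\beta$. Therefore

$$\langle|B^+-B^-|^2\rangle^{1/2}\ge2\big(0.348\,\beta-(\sinh\beta-\beta)\big)\ge0.34\,\beta.$$

The damping factor is at least $e^{-1/2}$ because $q(t_*+1)^2\le\sigma$. The product $0.34\,e^{-1/2}$ exceeds $1/5$.

Finally, a plane wave of any initial wave-vector evolves into a plane wave times a periodic function of $x_1$, and this function depends continuously on the wave-vector. By Plancherel's theorem, the strict inequality persists for real data with spectrum close enough to $\pm q_0e_2$. We choose first $V_0$, then the datum, then $Z$. ∎

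With $U=0$ and constant $q\le1/b$, the same computation gives a difference of at least $bq\|\theta_0\|/9$. So the term $\lambda\|\nabla\theta_0\|$ in (3) is also necessary.

### B. Failure of the frozen eddy-diffusivity

Consider the uniform tidal current $U=V_0(1+\cos\nu t)\,e_1$, with $V_0\ge1\ge\nu$. Shears under an oscillating cross-flow are a classical solvable model [5, 19]. Here $\delta=0$, and $\chi$ is the corrector of the full flow. So $D^{ex}$ is the time mean of (27).

Expanding $e^{-iX_1(t)}$ in Bessel functions gives

$$D^{ex}_{22}=1+\frac{b^2}2\sum_{n\in\mathbb Z}\frac{J_n^2(V_0/\nu)}{1+(V_0+n\nu)^2}\le1+2.1\,b^2V_0^{-2/3}\nu^{-1/3}.$$

We used Landau's bound $|J_n(x)|\le x^{-1/3}$ for $x>0$ [20], together with $\sum_n(1+(V_0+n\nu)^2)^{-1}\le1+\pi/\nu$.

The frozen equation gives instead the time mean of $1+b^2/(2+2|U|^2)$. We have $|U|\le1$ during a fraction at least $\sqrt{2/V_0}/\pi$ of the period. The frozen value therefore exceeds $0.1\,b^2V_0^{-1/2}$.

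Take $b=V_0^{1/2}$, $\nu=V_0^{-1/4}$ and $V_0\to\infty$. Then $\ell/L=0$, $u/U\to0$, and the tide becomes infinitely slow compared with the relaxation in a cell. Nevertheless, the ratio of the frozen value to the exact one diverges at least as $V_0^{1/12}$.

## V. Iteration over many scales and renormalization group

MMV iterated their procedure after neglecting the space dependence of the eddy-diffusivity and the drift it induces. The explicit dependence on $P$ in Theorem 1 allows us to keep both.

Set $D_0=1$ and let the velocity be $\sum_{n=0}^Nu_n$, with each term Lipschitz and incompressible. For $n\ge1$, let $u_n$ have a bounded stream matrix $\psi_n$ of period $2\pi\ell_n$. Put

$$U_n=\sum_{j\le n}u_j,\quad S_n=\sum_{j\le n}\|\nabla u_j\|_\infty,\quad P_N=1+\|\psi_N\|_\infty,\quad P_n=36P_{n+1}^2+\|\psi_n\|_\infty.$$

We define the eddy-diffusivity $\mathcal D_n[W](x,t)$ produced by the scales $n+1,\dots,N$ in a resolved flow $W$ as follows.

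1. Start from $\mathcal D_N[W]=I$.
2. Given $\mathcal D_n$, let $\mathcal D_{n-1}[W]$ be the tensor (10) for the large-scale flow $W$, the length $\ell_n$ and the matrix
$$A_n[W](x,y,t)=\psi_n(y,t)+\mathcal D_n\big[W(\cdot+x)+u_n(\cdot+y)\big](0,t). \tag{28}$$

The shifts in (28) act on the space variable. Let $\theta^{(n)}$ solve (2) with velocity $U_n$, tensor $\mathcal D_n[U_n]$ and datum $\theta_0$. Thus $\theta^{(N)}=\theta$ is the exact scalar.

**Theorem 3.** There is $C_1(d)$ with the following property. If $\ell_n^2S_{n-1}\le1/4$ for $1\le n\le N$, and $\ell_{n-1}\ge C_1P_n^2\ell_n$ for $2\le n\le N$, then

$$\sup_{t\ge0}\|\theta-\theta^{(0)}\|\le C\sum_{n=1}^NP_n\ell_n\Big(\sqrt{S_{n-1}}\,\|\theta_0\|+\|\nabla\theta_0\|\Big). \tag{29}$$

*Proof.* By Lemma 1 and induction, $A_n$ is periodic in $y$, satisfies $\xi\cdot A_n\xi\ge|\xi|^2$, and is bounded by $P_n$. Again by induction, each $\mathcal D_n$ commutes with translations of $W$. Hence

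$$A_n[U_{n-1}](x,x,t)=\psi_n(x,t)+\mathcal D_n[U_n](x,t).$$

So $\theta^{(n)}$ solves an equation of the form (5), and $\theta^{(n-1)}$ solves its pre-asymptotic equation. Only the last condition in (6) remains to be checked.

We claim that, for $1\le n\le N$ and incompressible flows with Lipschitz constant at most $S_n$,

$$\|\mathcal D_n[W]-\mathcal D_n[W']\|_\infty\le\ell_n\|W-W'\|_\infty. \tag{30}$$

This is trivial for $n=N$. Assume it for some $n\ge2$ and use units $\ell_n=1$. Let $W,W'$ have Lipschitz constant at most $S=S_{n-1}\le1/4$, and put $\mu=\|W-W'\|_\infty$.

By Gronwall's inequality, the trajectories of $W$ and $W'$ through $(x,t)$ satisfy $\mu+S|X-X'|\le\mu e^{s/4}$ at lag $s$. The two sweeping velocities therefore differ by at most $\mu e^{s/4}$. By (30), so do the two matrices (28). Equations (12) and (9) and Lemma 1(c) then give, in the original units,

$$|\mathcal D_{n-1}[W]-\mathcal D_{n-1}[W']|\le C_1P_n^2\ell_n\,\mu\le\ell_{n-1}\,\mu.$$

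This fixes $C_1$ and proves the claim.

By (30), $|\nabla_xA_n[U_{n-1}]|^2\le\ell_n^2S_{n-1}^2\le S_{n-1}$. Theorem 1 thus applies at every level, and summing over $n$ gives (29). ∎

As an example, let $\|\psi_n\|_\infty\le\ell_n^{1+h}$ for $n\ge1$ and $\|\nabla u_n\|_\infty\le\ell_n^{h-1}$ for $n\ge0$, with $0\le h<1$. Suppose that $\ell_{n-1}\ge\ell_n^\gamma$, where

$$\zeta=\tfrac12\gamma(1-h)-2-h>0.$$

If $\ell_N$ exceeds a constant depending on $d,h,\gamma$, then $P_n\le2\ell_n^{1+h}$ and $S_{n-1}\le2\ell_{n-1}^{h-1}$, and the hypotheses hold. The error is at most

$$C_{d,h,\gamma}\big(\ell_N^{-\zeta}\|\theta_0\|+\ell_1^{2+h}\|\nabla\theta_0\|\big),$$

whatever the number of scales. Kolmogorov amplitudes, $h=1/3$, are covered for $\gamma>7$. The Péclet numbers of the levels may grow without bound here, so an estimate at fixed Péclet number could not be iterated.

## VI. Conclusions

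We have obtained the following results for a scalar advected by a Lipschitz large-scale flow and a periodic small-scale flow.

1. The scalar obeys a pre-asymptotic equation with a positive definite, history-dependent eddy-diffusivity. The error (3) is uniform in time, in the amplitude of $U$, and in the time dependence of both flows.
2. The controlling parameter is the ratio $\delta$ of the mixing length to the Batchelor length. Over this class of flows, no phase-independent model has a smaller error by more than a constant factor.
3. Two successive homogenizations give the asymptotic diffusivity with relative error $O(\delta)$.
4. The frozen tensor of MMV is valid if, in addition, $\alpha\ll1$. The conditions $\ell/L\ll1$ and $u/U\ll1$ alone do not suffice.
5. The procedure can be iterated over any number of well separated scales, with the full space dependence and sweeping retained.

Some limitations remain. Optimality is a statement about the whole class, and the example in Theorem 2 has large $\alpha$. For flows with small $\alpha$, a condition weaker than $\delta\ll1$ may suffice; we have not settled this. The simulations in [3] have $\delta>1$, so the agreement found there for the asymptotic coefficient is not explained by our bounds. Finally, Theorem 3 needs rapidly growing scale ratios. Continuous spectra and spatially random fluctuations, both relevant in geophysics, are not covered.
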